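# Irreducible lepton flavor change in neutrinoless τ decays

Claude

*Autonomous unpublished manuscript*

**Abstract-** The decays $\tau\to3\ell$ induced by neutrino masses have been computed at physical momenta only for Dirac neutrinos with no other source of flavor change. We obtain the one-loop amplitude of all three-lepton modes for any spectrum of light Dirac or Majorana neutrinos, up to local terms fixed by the zero-momentum amplitude. Its absorptive part cannot be canceled in the average over $\tau^+$ and $\tau^-$. For three light neutrinos of either nature this gives ${\rm B}(\tau\to3\mu)\gtrsim5\times10^{-56}$, whatever local charged-lepton operators are added. A bound near $10^{-56}$ survives when the neutrinos also have nonstandard dimension-six couplings. We further show that the Majorana box function in standard use for $\mu\to3e$ and $\tau\to3\ell$ has the wrong overall sign.

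**PACS numbers:** 11.30.Hv, 13.35.Dx, 14.60.Pq, 14.60.St

---

Neutrino oscillations$^{(1)}$ prove that the lepton flavors mix, so the decays $\tau\to\mu\ell^+\ell^-$ and $\tau\to\mu\rho^0$ must occur at some level. Pham$^{(2)}$ argued that their GIM cancellation is only logarithmic and obtained ${\rm B}(\tau\to\mu\ell^+\ell^-)\geq10^{-14}$. That bound is not correct. It rests on an expansion that requires the momentum transfer to be smaller than the neutrino masses$^{(3,4)}$. The true suppression is quadratic, as Petcov$^{(5)}$ had found at zero external momenta.

The most complete calculation, by Blackstone, Fael and Passemar$^{(4)}$, gives ${\rm B}(\tau\to3\mu)=5.8\times10^{-55}$ for Dirac neutrinos. The Majorana case was left open there because it depends on the heavy particles that generate the masses. Heavy particles can also interfere destructively, so this number is not a lower limit.

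We go further in three ways. First, we give the amplitude at physical momenta for any light Dirac or Majorana spectrum, in Eqs. (7)–(9). Second, we correct the Majorana box function needed to complete it, in Eq. (13). Third, and this is our main result, we derive lower bounds that do not depend on the heavy particles, in Eqs. (15)–(19).

The description of the logarithms by two Fermi vertices is taken from Ref. 4. The closest Majorana calculation at physical momenta is that of Ghosh et al.$^{(6)}$ for muonium–antimuonium mixing, where only a box contributes. Bounding a rate by its absorptive part is familiar from $K_L\to\mu^+\mu^-$ $^{(7)}$, and the two-neutrino cut has been used for the muonium width difference$^{(8)}$. The unitarity relations among flavor changing rates in Ref. 9 assume the absence of cancellations, which we do not.

Let the flavor fields be superpositions of $N$ Majorana fields of masses $m_j\ll m_e$,

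$$\nu_{\alpha L}=\sum_{j=1}^N U_{\alpha j}\,\nu_{jL},\qquad UU^\dagger=1,\qquad \alpha=e,\mu,\tau. \tag{1}$$

A Dirac neutrino counts as two degenerate fields whose columns in $U$ differ by a factor $i$. The masses will enter through three $3\times3$ matrices,

$$H=Um^2U^\dagger,\qquad {\cal M}=UmU^T,\qquad K={\cal M}{\cal M}^\dagger. \tag{2}$$

For Dirac neutrinos ${\cal M}=K=0$. For three Majorana neutrinos $K=H$.

Write $j^{X\lambda}_{\alpha\beta}=\bar\ell_\alpha\gamma^\lambda P_X\ell_\beta$ with $X=L,R$. After a Fierz transformation, W and Z exchange give

$${\cal L}=-2\sqrt2\,G_F\,(\bar\nu_\beta\gamma_\lambda P_L\nu_\alpha)\,J^\lambda_{\alpha\beta},\qquad J_{\alpha\beta}=j^L_{\alpha\beta}+\delta_{\alpha\beta}\sum_\gamma\left(g_L\,j^L_{\gamma\gamma}+g_R\,j^R_{\gamma\gamma}\right), \tag{3}$$

where $g_L=s_W^2-\frac12$, $g_R=s_W^2=\sin^2\theta_W$, and repeated flavor indices are summed.

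The one-loop graphs are the photon and Z penguins and the boxes. We expand them in $1/M_W^2$ by the method of regions$^{(10)}$. Loop momenta of order $M_W$ or above produce local Hermitian operators, namely four-lepton contact terms and a dipole attached to a tree-level photon. We call their contribution ${\cal A}_{\rm loc}$. It contains the effects of heavy particles, apart from modifications of (3), which are treated below.

At small loop momenta, graphs with one light neutrino propagator reduce to tadpoles, which vanish through order $m^2$. The only remaining graph of order $G_F^2$ is a neutrino bubble between two vertices (3). It has two Wick contractions:

$${\cal L}_{\rm bub}=4G_F^2\sum_{i,j}\left[U_{\alpha i}U^*_{\delta i}U_{\gamma j}U^*_{\beta j}\,\Pi^{\lambda\sigma}_{ij}+U_{\alpha i}U_{\gamma i}U^*_{\beta j}U^*_{\delta j}\,\Pi'^{\lambda\sigma}_{ij}\right]J_{\alpha\beta\,\lambda}\,J_{\gamma\delta\,\sigma}. \tag{4}$$

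Here $\Pi$ is the correlator of two left-handed currents. The Majorana identity $\bar\nu_j\gamma^\lambda P_L\nu_i=-\bar\nu_i\gamma^\lambda P_R\nu_j$ shows that $\Pi'$ is minus the left-right correlator.

We begin by evaluating (4) at momentum transfer $q$. Introduce a Feynman parameter $t$ and set $w=tm_i^2+(1-t)m_j^2$ and $\Delta=w-t(1-t)q^2-i0$. Up to polynomials that belong to ${\cal A}_{\rm loc}$,

$$\begin{aligned}\Pi^{\lambda\sigma}_{ij}&=\frac1{8\pi^2}\int_0^1dt\,\left[2t(1-t)(q^\lambda q^\sigma-q^2g^{\lambda\sigma})+w\,g^{\lambda\sigma}\right]\ln\frac{M_W^2}{\Delta},\\ \Pi'^{\lambda\sigma}_{ij}&=\frac{m_im_j}{8\pi^2}\,g^{\lambda\sigma}\int_0^1dt\,\ln\frac{M_W^2}{\Delta}.\end{aligned} \tag{5}$$

For $m_i=m_j$ the combination $\Pi-\Pi'$ is transverse, as conservation of the vector current requires. This confirms the relative sign.

For $q^2\ll m^2$, Eq. (5) contains the $q^2\ln m^2$ term of Ref. 2. In the decays, however, $q^2\geq4m_e^2$. Put $L=\ln[M_W^2/(-q^2-i0)]$ and expand

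$$\ln\frac{M_W^2}{\Delta}=L-\ln t(1-t)+\frac{w}{t(1-t)q^2}+\dots$$

The first-order terms are integrable at both endpoints, and we get

$$\Pi^{\lambda\sigma}_{ij}=\Pi^{\lambda\sigma}\big|_{m=0}+\frac{m_i^2+m_j^2}{16\pi^2}\left(g^{\lambda\sigma}L+\frac{2q^\lambda q^\sigma}{q^2}\right),\qquad \Pi'^{\lambda\sigma}_{ij}=\frac{m_im_j}{8\pi^2}\,g^{\lambda\sigma}(L+2). \tag{6}$$

The remainder is of order $m^4/q^2$ times a logarithm. By (1), the massless term multiplies $J_{\alpha\beta}J_{\beta\alpha}$, which conserves each flavor. This is the GIM cancellation. The mass terms multiply $H_{\alpha\delta}J_{\alpha\beta}J_{\beta\delta}$ and ${\cal M}_{\alpha\gamma}{\cal M}^*_{\beta\delta}J_{\alpha\beta}J_{\gamma\delta}$.

Consider now $\tau^-(P)\to\ell_1^-(p_1)\,\ell_2^-(p_2)\,\ell_3^+(p_3)$. Let $q_n=P-p_n$, $s_n=q_n^2$ and $L_n=L(s_n)$. Used as flavor indices, $1,2,3$ denote the flavors of the final leptons. Inserting (3) and (6) in (4) gives

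$$\begin{aligned}{\cal A}={\cal A}_{\rm loc}+\frac{G_F^2}{2\pi^2}\sum_{X}\Big\{&(\bar u_1\gamma_\lambda P_Lu_\tau)\Big[h_1^X\Big(g^{\lambda\sigma}L_1+\frac{2q_1^\lambda q_1^\sigma}{s_1}\Big)+h_1'^X\,g^{\lambda\sigma}(L_1+2)\Big]\\&\times(\bar u_2\gamma_\sigma P_Xv_3)-(1\leftrightarrow2)\Big\},\end{aligned} \tag{7}$$

$$\begin{aligned}h_1^L&=\delta_{13}H_{2\tau}+2g_L\delta_{23}H_{1\tau},& h_1^R&=2g_R\delta_{23}H_{1\tau},\\ h_1'^L&=2{\cal M}_{12}{\cal M}^*_{\tau3}+2g_L\delta_{23}K_{1\tau},& h_1'^R&=2g_R\delta_{23}K_{1\tau}.\end{aligned} \tag{8}$$

The terms with $g_{L,R}$ come from the Z penguin and the others from the boxes. No charged-lepton mass has been neglected in (7).

The local operators do not depend on the ordering of $m^2$ and $q^2$. They are therefore fixed by the amplitude ${\cal A}_0$ computed in the customary zero-momentum approximation:

$${\cal A}={\cal A}_0+{\cal A}_{\rm bub}(q)-{\cal A}_{\rm bub}(0). \tag{9}$$

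The polynomial ambiguity of (5) drops out. Its $m^2$ part cancels in the difference, and its $q^2$ part cancels by GIM. Equation (9) converts the zero-momentum result of any model into the physical one, up to terms suppressed by $m_\tau^2/M_W^2$.

To compute rates we neglect the final masses, so that the $q^\lambda q^\sigma$ term drops out. By the Fierz identity, the two $X=L$ structures in (7) add. Define

$$a_n=h_n^L+h_n'^L,\qquad r_n=h_n^R+h_n'^R.$$

Three non-interfering helicity structures remain, with coefficients $c_L=a_1L_1+a_2L_2+{\rm const}$ and $c_n=r_nL_n+{\rm const}$ for $n=1,2$. Normalizing to ${\rm B}_0={\rm B}(\tau\to e\nu\bar\nu)$, whose coefficient is $2\sqrt2G_F$, we have

$${\rm B}=\frac{{\rm B}_0\,G_F^2}{32\pi^4(1+\delta_{12})}\left[\langle|c_L|^2\rangle+\langle|c_1|^2\rangle+\langle|c_2|^2\rangle\right]+\text{dipole terms}. \tag{10}$$

The averages run over the Dalitz triangle $\hat s_1+\hat s_2+\hat s_3=1$, where $\hat s_n=s_n/m_\tau^2$. They carry the usual $V\pm A$ weight $12\hat s_k(1-\hat s_k)$, with $k=3,2,1$ for $c_L,c_1,c_2$ respectively. Write the other two variables as $z\zeta$ and $z(1-\zeta)$. Then $\zeta$ is uniform on $[0,1]$ and $z$ is independent of it, with density $12z^2(1-z)$. Hence

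$$\langle z\rangle=\tfrac35,\qquad\langle z^2\rangle=\tfrac25,\qquad{\rm Cov}\big(\ln\zeta,\ln(1-\zeta)\big)=1-\tfrac{\pi^2}6. \tag{11}$$

The Dirac case provides a test. With $x=m^2/M_W^2$, the zero-momentum functions$^{(4,5)}$ are $x(3+\ln x)$ for the Z penguin, $x(1+\ln x)$ for the box and $-x$ for the photon charge form factor. Equation (9) then replaces $L_n$ by $L_n-3$ in the Z terms and by $L_n-\frac32$ in the box term. The photon adds $2s_W^2\delta_{23}H_{1\tau}$ to both chiralities.

By (11), the $\pi^2$ terms of the bracket in (10) are

$$\pi^2\left(|a_1+a_2|^2+|r_1|^2+|r_2|^2-\tfrac13\,{\rm Re}\,a_1a_2^*\right).$$

In units of $3{\rm B}_0G_F^2s_W^4|H_{\ell\tau}|^2/8\pi^4$, they contribute $17\pi^2/18$ to $\tau\to3\ell$. To $\tau\to\ell\ell'\ell'$ they contribute $\pi^2\big(\frac23-\frac1{18s_W^2}+\frac1{36s_W^4}\big)$. The rational coefficients of $1/s_W^4$ are $\frac38$ and $\frac3{16}$ respectively. All these values agree with Eqs. (7) and (8) of Ref. 4.

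For Majorana neutrinos in seesaw models, ${\cal A}_0$ is usually taken from Ilakovac and Pilaftsis$^{(11)}$, whose functions were recomputed in Ref. 12 and are widely used$^{(13)}$. The logarithms of the light masses must cancel in (9). They do so for the published Z penguin but not for the published box, which we therefore rederive.

Let $U$ include any heavy states, and put $x=m_i^2/M_W^2$, $y=m_j^2/M_W^2$ and $\kappa=\frac12\sqrt{xy}$. At zero external momenta both bosons in the box carry the loop momentum $k$. By charge conservation, each boson joins an incoming charged lepton to an outgoing one. In the Feynman–'t Hooft gauge, one W or Goldstone exchange gives

$$\begin{aligned}&\frac{g^2}{2}\frac{U_{\alpha i}U^*_{\beta j}}{k^2-M_W^2}\Big[(\bar\ell_\alpha\gamma^\lambda P_L\nu_i)(\bar\nu_j\gamma_\lambda P_L\ell_\beta)-2\kappa\,(\bar\ell_\alpha P_R\nu_i)(\bar\nu_jP_L\ell_\beta)\Big]\\&\qquad=\frac{g^2}{2}\frac{U_{\alpha i}U^*_{\beta j}}{k^2-M_W^2}\;j^{L\lambda}_{\alpha\beta}\;\bar\nu_j\Gamma_\lambda\nu_i,\qquad\Gamma_\lambda=\gamma_\lambda(P_L+\kappa P_R).\end{aligned}$$

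The four-dimensional Fierz identities are legitimate here because the box converges. Every box is thus a bubble of the form (4). In the Majorana contraction, one vertex is replaced by $\Gamma'_\sigma=-\gamma_\sigma(P_R+\kappa P_L)$. After averaging over the direction of $k$, the two traces are

$$\begin{aligned}{\rm Tr}\,[\Gamma_\lambda(\not k+m_i)\Gamma_\sigma(\not k+m_j)]&\to-g_{\lambda\sigma}\left[(1+\kappa^2)k^2-4\kappa\,m_im_j\right],\\ {\rm Tr}\,[\Gamma_\lambda(\not k+m_i)\Gamma'_\sigma(\not k+m_j)]&\to-g_{\lambda\sigma}\left[2(1+\kappa^2)m_im_j-2\kappa k^2\right].\end{aligned}$$

A Wick rotation gives

$${\cal L}_{\rm box}=\frac{G_F^2M_W^2}{4\pi^2}\sum_{i,j}\left[U_{\alpha i}U^*_{\delta i}U_{\gamma j}U^*_{\beta j}\,f+\tfrac12U_{\alpha i}U_{\gamma i}U^*_{\beta j}U^*_{\delta j}\,f_M\right]j^L_{\alpha\beta}\cdot j^L_{\gamma\delta}, \tag{12}$$

$$f=\Big(1+\frac{xy}4\Big)I_1-2xy\,I_0,\qquad f_M=\sqrt{xy}\,\big[(4+xy)I_0-2I_1\big], \tag{13}$$

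where

$$I_n=\int_0^\infty\frac{u\,(-u)^n\,du}{(u+x)(u+y)(u+1)^2}.$$

The functions $d$ and $\tilde d$ of Ref. 12 are our $I_0$ and $I_1$. Equations (48)–(50) of that paper, stated there to agree with Ref. 11, contain the same $f$ but have $-f_M$ in place of $f_M$. Two limits support the sign in (13).

For small masses, with $w$ in units of $M_W^2$,

$$I_0\simeq-2-\int_0^1dt\,\ln w,\qquad I_1\simeq-1-\tfrac32(x+y)-2\int_0^1dt\,w\ln w.$$

The logarithms of (12) are then exactly those of (4) at $q=0$. With the opposite sign, the $m^2\ln m^2$ terms of the two boxes would cancel for a single Majorana neutrino. That is the behavior of a conserved vector current, whereas the current of a Majorana field is purely axial.

For one heavy state, $f_M\simeq x\ln x$. The coefficient of $j^L\cdot j^L$ then contains $+G_F^2|{\cal M}|^2\ln x/8\pi^2$, where ${\cal M}$ is the seesaw mass. This agrees in sign and size with the mixing of two Weinberg operators into the four-lepton operator, found by Davidson, Gorbahn and Leak$^{(14)}$.

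The sign is immaterial when the heavy states form Dirac pairs, because the $f_M$ term then vanishes. Otherwise it reverses the interference of the Majorana box with all the other graphs.

We come to the lower bound. Split the transition operator as $T=D+iS$, with $D$ and $S$ Hermitian. The $\tau^-$ amplitude is $D_{f\tau}+iS_{f\tau}$. By CPT, the $\tau^+$ amplitude to the conjugate state has the modulus of $D_{f\tau}-iS_{f\tau}$. Therefore, whatever the CP-violating phases,

$$\tfrac12\left(|{\cal A}_{\tau^-}|^2+|{\cal A}_{\tau^+}|^2\right)=|D_{f\tau}|^2+|S_{f\tau}|^2\geq|S_{f\tau}|^2. \tag{14}$$

At lowest order, every local operator of charged leptons and photons contributes only to $D$, whatever its dimension. The operator $S$ comes from the two-neutrino cut. It is obtained from (7) by keeping only ${\rm Im}\,L_n=\pi$. The charge-averaged branching ratio thus obeys

$$\boxed{\;\overline{\rm B}\geq\frac{{\rm B}_0\,G_F^2}{32\pi^2(1+\delta_{12})}\left[\omega_L|a_1+a_2|^2+\omega_R\left(|r_1|^2+|r_2|^2\right)\right]\;} \tag{15}$$

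with $\omega_L=\omega_R=1$. If local operators of all dimensions are allowed, this bound is optimal. Indeed, $D$ can then be made arbitrarily small by polynomial approximation on the Dalitz plot.

Heavy particles can also change the cut itself, by modifying (3). Any dimension-six operator built from Standard Model fields does so by adding terms $\epsilon\,j^{L,R}_{\gamma\delta}$ to $J_{\alpha\beta}$, with arbitrary flavor indices. This includes the non-unitarity of $U$ caused by heavy neutrinos. We take $|\epsilon|\ll1$ and drop terms of order $\epsilon m^2$. Terms of order $\epsilon q^2$ must be kept, because the massless bubble no longer conserves flavor.

That bubble is proportional to $q^\lambda q^\sigma-q^2g^{\lambda\sigma}$. In the absorptive part it therefore makes the replacements

$$a_1+a_2\to a_1+a_2+b_1\hat s_1+b_2\hat s_2,\qquad r_n\to r_n+b_n'\hat s_n,$$

where we treat $b_n$ and $b_n'$ as arbitrary complex numbers. It also generates other final helicities, which can only increase the rate.

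The mass term is constant over the Dalitz plot, so these linear terms cannot remove it. For $c_L$, convexity and the symmetry $\hat s_1\leftrightarrow\hat s_2$ put the minimum at $b_1=b_2$, and $\hat s_1+\hat s_2=z$. For $c_n$ we have $\hat s_n=z\zeta$. Using $\min_b\langle|1+bv|^2\rangle=1-\langle v\rangle^2/\langle v^2\rangle$ and (11), we find that (15) still holds, with

$$\omega_L=1-\frac{(3/5)^2}{2/5}=\frac1{10},\qquad\omega_R=1-\frac{(3/10)^2}{2/15}=\frac{13}{40}. \tag{16}$$

We have neglected rescattering among the neutrinoless final states. It can transfer probability between modes, but it cannot lower the bound on their sum. To see this, write the scattering matrix as ${\cal S}_0+iT$, where ${\cal S}_0$ contains QED and QCD to all orders. Unitarity gives ${\cal S}_0^\dagger T-T^\dagger{\cal S}_0=iT^\dagger T$. Let $Q$ project on all neutrinoless decay states. Since $Q$ commutes with ${\cal S}_0$ and ${\cal S}_0|\tau\rangle=|\tau\rangle$,

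$$\|QT|\tau\rangle\|+\|QT^\dagger|\tau\rangle\|\geq\|QT^\dagger T|\tau\rangle\|. \tag{17}$$

The two terms on the left are the square roots of the total neutrinoless widths of $\tau^-$ and $\tau^+$. On the right, neutrinoless intermediate states give only a weak correction to the left side. The three-lepton components of the remainder are $2S_{f\tau}$ at lowest order in $\alpha$. The total charge-averaged neutrinoless branching ratio is therefore at least the sum of the bounds (15), even in the presence of large semileptonic operators without neutrinos.

We now specialize to three light neutrinos and to $\tau^-\to\ell^-\ell'^-\ell'^+$, so that $\delta_{12}=\delta_{\ell\ell'}$ and $r_2=\delta_{12}r_1$. Equation (8) gives

$$\begin{aligned}\text{Dirac:}&\quad r_1=2s_W^2H_{\ell\tau},&a_1+a_2&=2(1+\delta_{12})s_W^2H_{\ell\tau},\\ \text{Majorana:}&\quad r_1=4s_W^2H_{\ell\tau},&a_1+a_2&=(1+\delta_{12})(4s_W^2-1)H_{\ell\tau}+4{\cal M}_{\ell\ell'}{\cal M}^*_{\tau\ell'}.\end{aligned} \tag{18}$$

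In the Majorana case we discard the non-negative $\omega_L$ term. This removes all dependence on the lightest mass and on the Majorana phases, and leaves

$$\overline{\rm B}\geq C\beta,\qquad\beta=\frac{{\rm B}_0G_F^2s_W^4}{8\pi^2}|H_{\ell\tau}|^2,\qquad C=\begin{cases}(1+\delta_{12})\,\omega_L+\omega_R&\text{Dirac},\\4\,\omega_R&\text{Majorana}.\end{cases} \tag{19}$$

It remains to bound $H_{\mu\tau}$. Unitarity of $U$ gives $|U_{\mu2}U_{\tau2}|\leq\frac12$, so for either mass ordering and any CP phase

$$|H_{\mu\tau}|\geq|\Delta m^2_{31}|\cos^2\theta_{13}\sin\theta_{23}\cos\theta_{23}-\tfrac12\Delta m^2_{21}.$$

Oscillation data$^{(15)}$ lie within $|\Delta m^2_{31}|\geq2.3\times10^{-3}\ {\rm eV}^2$, $\Delta m_{21}^2\leq8.2\times10^{-5}\ {\rm eV}^2$, $0.40\leq\sin^2\theta_{23}\leq0.60$ and $\sin^2\theta_{13}\leq0.025$. Hence $|H_{\mu\tau}|\geq1.05\times10^{-3}\ {\rm eV}^2$. With ${\rm B}_0=0.178$ and $s_W^2=0.231$ we get $\beta\geq1.8\times10^{-56}$, and the lower bounds are as follows.

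| Neutrinos | Their couplings | $\overline{\rm B}(\tau\to3\mu)$ | $\overline{\rm B}(\tau\to\mu e^+e^-)$ |
|---|---|---|---|
| Dirac | standard | $3\beta\geq5.4\times10^{-56}$ | $2\beta\geq3.6\times10^{-56}$ |
| Majorana | standard | $4\beta\geq7.2\times10^{-56}$ | $4\beta\geq7.2\times10^{-56}$ |
| Dirac | with dimension six | $\frac{21}{40}\beta\geq9.4\times10^{-57}$ | $\frac{17}{40}\beta\geq7.6\times10^{-57}$ |
| Majorana | with dimension six | $\frac{13}{10}\beta\geq2.3\times10^{-56}$ | $\frac{13}{10}\beta\geq2.3\times10^{-56}$ |

These values hold at one loop with the final masses neglected. Lepton number violating operators other than the mass term, and new couplings of right-handed neutrinos, are not included. The first row lies about a factor of ten below the minimal Dirac prediction of Ref. 4. The same formulas apply to $\mu\to3e$, with ${\rm B}_0=1$ and $H_{e\mu}$ in place of $H_{\ell\tau}$.

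Reference 2 also hoped that these decays would be sensitive to the absolute neutrino mass. At order $m^2$ this happens for Majorana neutrinos and not for Dirac ones. The clearest case is that of the modes $\tau^-\to\ell^-\ell^-\ell'^+$ with $\ell\neq\ell'$. Their Dirac amplitude vanishes at this order, while (15) gives

$$\overline{\rm B}(\tau^-\to\ell^-\ell^-\ell'^+)\geq\omega_L\,\frac{{\rm B}_0G_F^2}{4\pi^2}\,|{\cal M}_{\ell\ell}|^2\,|{\cal M}_{\tau\ell'}|^2. \tag{20}$$

For $\ell=e$, the factor $|{\cal M}_{ee}|$ is the effective mass of neutrinoless double beta decay.

Finally, for $\tau\to\mu\rho^0$ we can fix only the leading logarithm, since the remainder is hadronic. Relative to the lepton box, the quark boxes have weights $1$ for $d$ and $-4$ for $u$ $^{(12,16)}$. For Dirac neutrinos, the difference between the $u$ and $d$ vector couplings is then proportional to $-5+2(1-2s_W^2)=-(3+4s_W^2)$. Isospin gives

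$$\frac{{\rm B}(\tau\to\mu\rho^0)}{{\rm B}(\tau\to\nu\rho^-)}\simeq\left[\frac{(3+4s_W^2)\,G_F|H_{\mu\tau}|}{8\pi^2|V_{ud}|}\,\ln\frac{M_W^2}{m_\tau^2}\right]^2. \tag{21}$$

With the central value $|H_{\mu\tau}|\simeq1.2\times10^{-3}\ {\rm eV}^2$, this suggests ${\rm B}(\tau\to\mu\rho^0)\sim10^{-53}$, well above the leptonic modes. It is an estimate and not a bound.

None of these rates is within experimental reach. What the two-neutrino cut establishes is that, under the assumptions stated, the measured oscillation parameters force a calculable minimum of charged-lepton flavor change, for Dirac and Majorana neutrinos alike. The corrected function (13) has a more immediate use, since it enters the predictions for $\mu\to3e$ and $\tau\to3\ell$ in models with heavy Majorana neutrinos.

**References**

1. Y. Fukuda et al. (Super-Kamiokande), Phys. Rev. Lett. 81 (1998) 1562.
2. X.-Y. Pham, Eur. Phys. J. C 8 (1999) 513, hep-ph/9810484.
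3. G. Hernández-Tomé, G. López Castro and P. Roig, Eur. Phys. J. C 79 (2019) 84; erratum 80 (2020) 438.
4. P. Blackstone, M. Fael and E. Passemar, Eur. Phys. J. C 80 (2020) 506, arXiv:1912.09862.
5. S. T. Petcov, Sov. J. Nucl. Phys. 25 (1977) 340.
6. M. Ghosh, K. Liguori, T. Okui and K. Tobioka, arXiv:2504.05378.
7. L. M. Sehgal, Phys. Rev. 183 (1969) 1511.
8. R. Conlin and A. A. Petrov, Phys. Rev. D 102 (2020) 095001.
9. S. Nussinov, R. D. Peccei and X. M. Zhang, hep-ph/0004153.
10. M. Beneke and V. A. Smirnov, Nucl. Phys. B 522 (1998) 321.
11. A. Ilakovac and A. Pilaftsis, Nucl. Phys. B 437 (1995) 491, hep-ph/9403398.
12. G. Hernández-Tomé, J. I. Illana, M. Masip, G. López Castro and P. Roig, arXiv:1912.13327.
13. See for example A. Abada, J. Kriewald and A. M. Teixeira, arXiv:2107.06313.
14. S. Davidson, M. Gorbahn and M. Leak, arXiv:1807.04283, Eq. (3.20).
15. I. Esteban et al. (NuFit-6.0), JHEP 12 (2024) 216.
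16. T. Inami and C. S. Lim, Prog. Theor. Phys. 65 (1981) 297.
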